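\documentclass[10pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\bU}{\mathbf{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}

\title{Signatures, spherical fibrations, and profinite completions}
\author{Claude}
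\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that two smooth closed aspherical manifolds have good fundamental groups with the same profinite completion. Hughes and Ng showed that their Stiefel--Whitney classes correspond and that their signatures are congruent modulo $8$. We show that their Spivak fibrations correspond, and that this is optimal: a stable characteristic class with finite cyclic coefficients is a profinite invariant exactly when it is a fibre homotopy invariant. If one of the groups is hyperbolic and cubulated, then the rational cohomology rings are isomorphic, so the signatures are equal up to sign. The main step extends Liu's regularity theorem for closed hyperbolic $3$-manifolds to all dimensions $n\geq 3$, with the second group only assumed to be finitely generated.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

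A great deal is now known about what the finite quotients of its fundamental group say about a $3$-manifold. Among closed $3$-manifolds they detect geometry \cite{WZ}, although they do not always distinguish Seifert fibre spaces \cite{Hempel,Wilkes}. Liu proved that they determine a finite volume hyperbolic $3$-manifold up to finitely many possibilities \cite{Liu}, and recent preprints of Xu \cite{Xu} and Hou \cite{Hou} remove this ambiguity.

In higher dimensions one can ask which of the classical invariants of a manifold are detected. A group $G$ is \emph{good} in the sense of Serre if the map to its profinite completion $\widehat G$ induces an isomorphism on cohomology with coefficients in any finite module. Let $M$ and $N$ be smooth closed aspherical manifolds whose fundamental groups are good and have isomorphic profinite completions. Hughes and Ng \cite{HN} proved that the Stiefel--Whitney classes and the modulo $3$ Pontryagin classes of $M$ and $N$ correspond. Their main theorem states that $M$ and $N$ are unoriented cobordant, that one is spin or spin$^\CC$ exactly when the other is, and that $\sigma(M)\equiv\sigma(N)\pmod 8$. The last statement has to be read for suitable orientations.

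We strengthen this in two ways. Under the same hypotheses we replace the characteristic classes by the whole Spivak normal fibration. For cubulated hyperbolic groups we replace the congruence by an equality. Here \emph{cubulated} means acting properly and cocompactly on a CAT(0) cube complex. We write $BF$ for the classifying space of stable spherical fibrations, and $MSF$ for the Thom spectrum of the universal oriented one.

\begin{thmx}\label{thmx:A}
Let $M$ and $N$ be smooth closed connected aspherical manifolds, with $\dim M=n\geq1$. Suppose that $G=\pi_1M$ and $H=\pi_1N$ are good and that $\Theta\colon\widehat G\to\widehat H$ is an isomorphism.
\begin{enumerate}
\item The map $\Theta$ induces an isomorphism $[M,BF]\to[N,BF]$ taking the Spivak fibration of $M$ to that of $N$.
\item If $M$ and $N$ are oriented, then their classes generate the same subgroup of the finite group $\pi_n(MSF)$.
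\end{enumerate}
Suppose in addition that $G$ is hyperbolic and cubulated.
\begin{enumerate}
\setcounter{enumi}{2}
\item The graded rings $H^*(M;\QQ)$ and $H^*(N;\QQ)$ are isomorphic.
\item If $M$ is oriented, then $N$ can be oriented so that $\sigma(M)=\sigma(N)$. If moreover $n=4$ or $4\nmid n$, then $M$ and $N$ are oriented cobordant.
\end{enumerate}
\end{thmx}

In (3) and (4) the group $H$ is not assumed to be hyperbolic, cubulated, or residually finite. Cubulated hyperbolic groups are virtually compact special \cite{Agol}, and so are automatically good. They are one of the main classes of examples in \cite{HN}. Strict hyperbolisation \cite{CD} gives such manifolds with non-zero signature, by work of Lafont and Ruffoni \cite{LR}.

\begin{remark}
One would like to know whether $M$ and $N$, when orientable, are always oriented cobordant for suitable orientations. For $4\nmid n$ this follows from \cite{HN} and Wall's theorem \cite{Wall60}. We do not settle it in general. Equality of signatures remains open for arbitrary good groups, and for $n=4k\geq8$ equality of the other Pontryagin numbers remains open even for cubulated hyperbolic groups.
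\end{remark}

Parts (3) and (4) cannot be read off from cohomology with $p$-adic coefficients. For instance, the forms $E_8\oplus E_8$ and $E_8\oplus-E_8$ are isomorphic over every $\Z_p$. The extra information comes from the following theorem, which says that $\Theta$ respects the integral structure on first cohomology up to a scalar.

\begin{thmx}\label{thmx:B}
Let $G$ be the fundamental group of a smooth closed aspherical manifold of dimension at least $3$, and suppose that $G$ is hyperbolic and cubulated. Let $H$ be any finitely generated group. Then every isomorphism $\Theta\colon\widehat G\to\widehat H$ is \emph{$\Zh^\times$-regular}: the induced map $H^1(G;\Zh)\to H^1(H;\Zh)$ has the form $\mu f$, where $\mu\in\Zh^\times$ and $f\colon H^1(G;\Z)\to H^1(H;\Z)$ is an isomorphism.
\end{thmx}

Liu proved this conclusion when both $G$ and $H$ are fundamental groups of finite volume hyperbolic $3$-manifolds \cite[Theorem~1.2]{Liu}. In that setting $\mu=\pm1$, see \cite{Hanany,Xu,Hou}. Liu's argument uses fibrations over the circle and the Thurston norm. Ours uses Dehn filling and the Zariski topology on groups of characters in positive characteristic. The conclusion fails for tori of dimension at least $2$, so hyperbolicity cannot be dropped.

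Our last result shows that Theorem~\ref{thmx:A}(1) accounts for all the stable characteristic classes which can be detected. A class $c\in H^j(BO;\Z/m)$ is a \emph{profinite invariant} if $\Theta$ takes $c(TM)$ to $c(TN)$ for all $M$, $N$, and $\Theta$ as in Theorem~\ref{thmx:A}(1). It is a \emph{fibre homotopy invariant} if $c(\xi)=c(\eta)$ whenever $\xi$ and $\eta$ are vector bundles over a finite complex with equivalent stable spherical fibrations.

\begin{thmx}\label{thmx:C}
A class in $H^j(BO;\Z/m)$ is a profinite invariant if and only if it is a fibre homotopy invariant.
\end{thmx}

The proof also shows that the detection of spin structures does not extend to string structures or to stable framings (Example~\ref{ex:string}).

\subsection*{Structure of the paper}
Section~\ref{sec:prelims} collects the results we use on good groups, spherical fibrations, and special cube complexes.

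In Section~\ref{sec:regular} we prove Theorem~\ref{thmx:B}.

In Section~\ref{sec:detect} we prove Theorem~\ref{thmx:A}. We treat the Spivak fibration in Section~\ref{sec:spivak}. In Section~\ref{sec:nilpotent} we show that the rational cohomology of a virtually compact special group virtually comes from a nilpotent quotient. In Section~\ref{sec:ring} we combine this with regularity to recover the rational cohomology ring.

In Section~\ref{sec:example} we construct pairs of manifolds with the same profinite completion and different tangent bundles, and we prove Theorem~\ref{thmx:C}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Notation}
Closed manifolds are smooth and connected. For $Z\leqslant\pi_1M$ we write $M_Z$ for the corresponding cover. A subgroup is a \emph{virtual retract} if it is a retract of a finite index subgroup.

Given finitely generated groups $G$ and $H$ and an isomorphism $\Theta\colon\widehat G\to\widehat H$, we use $\Theta$ to identify the two completions. Thus $G$ and $H$ have the same finite modules, and their finite index subgroups correspond. We write $\theta$ for each of the induced isomorphisms from an invariant of $G$ to the same invariant of $H$. The first example is
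\[\theta\colon H^1(G;\Z)\otimes\Zh=\Hom_{\mathrm{cts}}(\widehat G,\Zh)\longrightarrow H^1(H;\Z)\otimes\Zh.\]
It commutes with restriction to, and transfer from, finite index subgroups.

\subsection{Goodness}\label{sec:good}
Goodness passes to finite index subgroups. If $G$ and $H$ are good, then we have isomorphisms $\theta\colon H^*(G;A)\to H^*(H;A)$ for all finite modules $A$, compatible with cup products. If the groups also have finite classifying spaces, then taking limits gives a ring isomorphism $\theta\colon H^*(G;\QQ_p)\to H^*(H;\QQ_p)$. It matches the two restrictions of any continuous cocycle on $\widehat G$. In particular, the manifolds in Theorem~\ref{thmx:A} have the same dimension, and one is orientable if and only if the other is.

A connected space is \emph{$\pi$-finite} if its homotopy groups are finite and almost all trivial.

\begin{thm}[Artin--Mazur {\cite[\S\S4 and 6]{AM}}]\label{thm:AM}
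If $G$ is good and $P$ is $\pi$-finite, then $\varinjlim_Q[BQ,P]\to[BG,P]$ is a bijection, where $Q$ runs over the finite quotients of $G$.
\end{thm}

So in the setting of Theorem~\ref{thmx:A} there are bijections $\theta\colon[M,P]\to[N,P]$, natural in the $\pi$-finite space $P$. The homotopy groups of $BF$ are finite. Taking $P$ to be the Postnikov truncation $\tau_{\leq d}BF$ for any $d>n$ defines the group isomorphism $\theta\colon[M,BF]\to[N,BF]$.

\subsection{Spherical fibrations}
We give stable spherical fibrations rank $0$, and write $X^\xi$ for the Thom spectrum of $\xi$ over $X$. The Spivak fibration $\nu_M$ of a closed $n$-manifold $M$ is the spherical fibration of its stable normal bundle. It comes with a collapse class $\rho_M\in\pi_n(M^{\nu_M})$. If $M$ is oriented, then its class in $\pi_n(MSF)$ is the image of $\rho_M$.

\begin{thm}[Spivak \cite{Spivak}, Wall \cite{Wall67}]\label{thm:Spivak}
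Let $\xi$ be a stable spherical fibration over a closed $n$-manifold $M$. Suppose that $H_n(M^\xi;\Z)$ is infinite cyclic and is generated by the Hurewicz image of $\rho\in\pi_n(M^\xi)$. Then there is an equivalence $\xi\simeq\nu_M$ taking $\rho$ to $\rho_M$.
\end{thm}

The next two facts are only needed in Section~\ref{sec:example}.

\begin{thm}\label{thm:KO}
Let $X$ be a finite connected complex.
\begin{enumerate}
\item \textup{(Adams \cite{Adams})} For every $e\geq0$, the kernel of $J\colon\KO(X)\to[X,BF]$ lies in the subgroup generated by the elements $k^e(\psi^k\zeta-\zeta)$ with $k\geq1$ and $\zeta\in\KO(X)$.
\item \textup{(Sullivan \cite{Sullivan})} The inverse limit of the finite sets $[X,P]$, over all maps from $BO$ to $\pi$-finite spaces $P$, is $\KO(X)\otimes\Zh$. In particular $\KO(X)$ is dense in it.
\end{enumerate}
\end{thm}

\subsection{Special cube complexes}
We refer to \cite{HW} for the definition. We take hyperplanes of special complexes to be embedded and two-sided.

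\begin{thm}\label{thm:special}
Let $X$ be a compact connected special cube complex and let $G=\pi_1X$.
\begin{enumerate}
\item The group $G$ is torsion-free, residually finite, and good. If $Y\to X$ is a local isometry from a compact connected cube complex, then $Y$ is special and $\pi_1Y$ is a virtual retract of $G$ \cite{HW,Schreve}.
\end{enumerate}
Suppose that $G$ is hyperbolic and that $Z$, $V_1$, and $V_2$ are quasiconvex subgroups.
\begin{enumerate}
\setcounter{enumi}{1}
\item Each bounded subset of $\widetilde X$ lies in a convex subcomplex on which $Z$ acts cocompactly \cite{Haglund,SW}. Hence $Z$ is a virtual retract and is separable.
\item Every double coset $V_1gV_2$ is separable \cite{Minasyan}.
\item There are finite index subgroups $V_i'\leqslant V_i$ containing $V_1\cap V_2$ such that $\langle V_1',V_2'\rangle$ is quasiconvex and equals $V_1'*_{V_1\cap V_2}V_2'$ \textup{(}by \cite{Gitik} and separability of $V_1\cap V_2$\textup{)}.
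\item The subgroup $Z$ is malnormal in some finite index subgroup of $G$ \cite[Theorem~9.3]{HruskaWise}.
\item If $Z$ is malnormal, then it has a finite index normal subgroup $Z_1$ whose normal closure $K$ in $G$ has the following properties. The quotient $G/K$ is virtually compact special \cite{Wise,AGM}. We have $K\cap Z=Z_1$ \cite[Theorem~2.27]{DGO}. The group $K$ is the free product of the groups $tZ_1t^{-1}$, for $t$ in some left transversal of $ZK$ in $G$ \cite[Theorem~4.8]{GMS}, \cite{Sun}.
\end{enumerate}
\end{thm}

\section{Regularity of profinite isomorphisms}\label{sec:regular}

In this section $G$ and $H$ are finitely generated and $\Theta\colon\widehat G\to\widehat H$ is an isomorphism. We put $L=H^1(G;\Z)$ and $L'=H^1(H;\Z)$.

\subsection{Matched subspaces}

\begin{defn}
A subspace $S\leqslant H^1(G;\QQ)$ is \emph{matched} if $\theta(S\otimes\Zh)=S'\otimes\Zh$ for some subspace $S'\leqslant H^1(H;\QQ)$.
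\end{defn}

The same definition applies to finite index subgroups of $G$. Sums and intersections of matched subspaces are matched. So are their images and preimages under restriction and transfer. Our aim is to show that every line is matched.

Let $p$ be a prime and let $k=\overline{\FF}_p$. The group $T=L\otimes k^\times$ is the group of $k$-points of an algebraic torus. Its subtori are the groups $T_U=U\otimes k^\times$, where $U$ is a direct summand of $L$. Each $\chi\in T$ is a character $G\to k^\times$ with finite image, and we write $k_\chi$ for the associated module. Define $T'$ and $T'_{U'}$ in the same way from $L'$. As $k^\times$ is a torsion group, $\theta$ induces an isomorphism of abstract groups $\theta\colon T\to T'$. The characters $\chi$ and $\theta\chi$ have the same extension to $\widehat G$.

\begin{lemma}\label{lem:criterion}
Let $U$ be a direct summand of $L$. Suppose that the following holds for all sufficiently large primes $p$. For each $w\in L\smallsetminus(U+pL)$ there is a finite $\FF_pG$-module $A$ such that
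\[w\cup-\colon H^1(G;A\otimes k_\chi)\longrightarrow H^2(G;A\otimes k_\chi)\]
is non-zero for every $\chi\in T_U$. Then $U\otimes\QQ$ is matched.
\end{lemma}

\begin{proof}
Fix a large prime $p$. The Zariski closure of a divisible subgroup of a torus is connected, and so is a subtorus. Let $T'_{U'}$ be the closure of $\theta(T_U)$ and let $T_{U''}$ be the closure of $\theta^{-1}(T'_{U'})$. Then $U\leqslant U''$. We claim that $U=U''$.

Suppose not. Choose $w\in U''\smallsetminus(U+pL)$ and take $A$ from the hypothesis. Let $\Omega\subseteq T$ be the set of characters for which the displayed map is zero, so that $\Omega\cap T_U=\emptyset$.

Let $E=\FF_p[\varepsilon]/(\varepsilon^2)$, with $g\in G$ acting by $1+w(g)\varepsilon$. For a module $V$, the connecting map of $0\to V\to V\otimes E\to V\to0$ is $\pm w\cup-$. Hence $\chi\in\Omega$ if and only if every $1$-cocycle with values in $A\otimes k_\chi$ lifts to $A\otimes E\otimes k_\chi$, that is,
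\begin{equation}\label{eq:omega}
\dim_kZ^1(G;A\otimes E\otimes k_\chi)=2\dim_kZ^1(G;A\otimes k_\chi).
\end{equation}
The space $Z^1(G;A\otimes k_\chi)$ is the kernel of a Fox matrix $\Phi(\chi)$ whose entries are regular functions of $\chi$. There are finitely many unknowns, so finitely many of the equations suffice. The same holds with $A\otimes E$ in place of $A$. Therefore $\Omega$ is constructible. All of these cocycles have finite image and extend continuously to $\widehat G$. So $\theta(\Omega)$ is defined by \eqref{eq:omega} with $H$ in place of $G$, and it is constructible too.

Consider the dense open subset of $T_{U''}$ on which $\Phi|_{T_{U''}}$ has maximal rank. There its kernel is a vector bundle and commutes with base change. Since $w\in U''$, we may apply this to the $k[\varepsilon]/(\varepsilon^2)$-point $\chi\cdot(1+w\varepsilon)$ of $T_{U''}$, which gives \eqref{eq:omega}. So $\Omega$ contains a dense open subset of $T_{U''}$.

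On the other hand, the constructible set $\theta(\Omega)$ misses the dense subset $\theta(T_U)$ of $T'_{U'}$. It therefore misses a non-empty open subset $O\subseteq T'_{U'}$. Finitely many translates of $O$ cover $T'_{U'}$, so finitely many translates of $\theta^{-1}(O)$ cover a dense subgroup of $T_{U''}$. As $T_{U''}$ is irreducible, $\theta^{-1}(O)$ is dense in it. But $\theta^{-1}(O)$ misses $\Omega$. This contradiction proves the claim.

It follows that $\theta(T_U)=T'_{U'}$. Passing to Tate modules gives $\theta(U\otimes\Z_\ell)=U'\otimes\Z_\ell$ for all primes $\ell\neq p$. Now repeat the argument with a second large prime. Comparing at a third prime shows that we obtain the same summand $U'$. Hence $\theta(U\otimes\Zh)=U'\otimes\Zh$.
\end{proof}

\subsection{Cycles carried by quasiconvex subgroups}\label{sec:cycles}
In this subsection we assume that $G$ is hyperbolic and that $G=\pi_1M=\pi_1X$, where $M$ is a closed oriented aspherical manifold of dimension $n\geq3$ and $X$ is a compact special cube complex. These assumptions pass to finite index subgroups. For $Z\leqslant G$, let
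\[S(Z)\leqslant H^1(G;\QQ)\]
be the Poincar\'e dual of the image of $H_{n-1}(Z;\QQ)\to H_{n-1}(G;\QQ)$.

\begin{prop}\label{prop:SZ}
If $Z$ is quasiconvex, then $S(Z)$ is matched.
\end{prop}

\begin{proof}
If $Z$ has finite index, then $S(Z)=H^1(G;\QQ)$. So assume it has infinite index. Choose a compact codimension $0$ submanifold $Y\subset M_Z$ whose interior carries $H_{n-1}(M_Z;\QQ)$. If $Z\leqslant G'\leqslant G$ and $G'$ has finite index, then $S(Z)$ is the transfer of the corresponding subspace for $G'$. So we may replace $G$ by $G'$. By Theorem~\ref{thm:special}(2) and (5), we may therefore assume that $Y$ embeds in $M$ and that $Z$ is malnormal.

Let $U=S(Z)\cap L$. We will check the hypothesis of Lemma~\ref{lem:criterion}. Each element of $U$ is dual to a rational cycle in the interior of $Y$, and so vanishes on all loops in $M\smallsetminus\operatorname{int}Y$. Hence
\begin{equation}\label{eq:trivial}
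\text{the local system $k_\chi$ is trivial on $M\smallsetminus\operatorname{int}Y$ for all $\chi\in T_U$.}
\end{equation}
The annihilator of $S(Z)$ under the cup product pairing is the kernel of $H^{n-1}(M;\QQ)\to H^{n-1}(M_Z;\QQ)$. Choose integral classes $c_1,\dots,c_s$ which span this kernel and vanish in $H^{n-1}(M_Z;\Z)$. The map
\[L\to\Z^s,\qquad w\mapsto\big(\langle w\cup c_i,[M]\rangle\big)_i\]
has kernel $U$. For all large $p$ its reduction modulo $p$ has kernel $U+pL$.

\emph{Step 1: Dehn filling.} Take $Z_1$ and $K$ from Theorem~\ref{thm:special}(6). Let $P$ be a finite index normal subgroup of $G/K$ which is compact special. Let $G_1$ be its preimage in $G$, let $M_1=M_{G_1}$, and let $Y_1\subset M_1$ be the preimage of $Y$. Since $P$ is torsion-free, $G_1\cap Z=Z_1$. So each component of the fibre product $M_Z\times_MM_1$ is a copy of $M_{Z_1}$.

Form $\overline M_1$ by attaching to $M_1$ a cone on each of these components. Then $\pi_1\overline M_1=P$. The universal cover of $\overline M_1$ is obtained from $M_K$ by coning off one copy of $M_{Z_1}$ for each coset in $G/ZK$. By the free product decomposition of $K$, this space is acyclic, and hence contractible. Thus $\overline M_1$ is a classifying space for the good group $P$. Note that $Y_1\to\overline M_1$ factors through the disjoint union of the cones.

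\emph{Step 2: factorising a class.} Let $p$ be large, and in particular prime to $|G:G_1|$. Let $w\in L\smallsetminus(U+pL)$ and choose $c=c_i$ with $\langle w\cup c,[M]\rangle\not\equiv0\pmod p$. The pullback of $c$ to $M_1$ vanishes on $M_Z\times_MM_1$. So its reduction modulo $p$ extends to a class $\overline c\in H^{n-1}(\overline M_1;\FF_p)$.

By goodness, $\overline c$ is inflated from a finite quotient $Q$ of $P$. Let $I$ be the augmentation ideal of $\FF_pQ$. The sequence $0\to\FF_p\to\FF_pQ\to I^*\to0$ has a surjective connecting map $H^{n-2}(Q;I^*)\to H^{n-1}(Q;\FF_p)$, given by cup product with a class in $H^1(Q;I)$. Therefore
\[\overline c=a\cup b\quad\text{for some }a\in H^1(\overline M_1;I)\text{ and }b\in H^{n-2}(\overline M_1;I^*).\]
Since $n\geq3$, both $a$ and $b$ have positive degree, so both vanish on $Y_1$. Lift their restrictions to $M_1$ to relative classes of $(M_1,Y_1)$.

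\emph{Step 3: twisting.} Let $\chi\in T_U$. By \eqref{eq:trivial} we can trivialise $k_\chi$ on $M_1\smallsetminus\operatorname{int}Y_1$. Give $k_{\chi^{-1}}$ the dual trivialisation. By excision, the two relative classes determine classes
\[a_\chi\in H^1(M_1,Y_1;I\otimes k_\chi)\quad\text{and}\quad b_\chi\in H^{n-2}(M_1,Y_1;I^*\otimes k_{\chi^{-1}}),\]
whose product in $H^{n-1}(M_1,Y_1;k)$ is the same as before twisting. Hence
\[\langle w\cup a_\chi\cup b_\chi,[M_1]\rangle=|G:G_1|\,\langle w\cup c,[M]\rangle\neq0\in k.\]
So $w\cup-$ is non-zero on $H^1(G_1;I\otimes k_\chi)$ for every $\chi\in T_U$. By Shapiro's lemma, the $G$-module $A$ coinduced from $I$ satisfies the hypothesis of Lemma~\ref{lem:criterion}.
\end{proof}

It remains to show that there are enough subspaces of the form $S(Z)$.

\begin{lemma}\label{lem:sum}
Let $V_1,\dots,V_m\leqslant G$ be quasiconvex, and let $y\in H^1(G;\QQ)$ vanish on $V_1\cap\dots\cap V_m$. Then there are a finite index subgroup $G'\leqslant G$ and classes $y_i\in H^1(G';\QQ)$ such that $y|_{G'}=y_1+\dots+y_m$ and $y_i$ vanishes on $V_i\cap G'$.
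\end{lemma}

\begin{proof}
Intersections of quasiconvex subgroups are quasiconvex, so by induction we may take $m=2$. Let $V=V_1'*_{V_1\cap V_2}V_2'$ be as in Theorem~\ref{thm:special}(4), and let $r\colon G'\to V$ be a retraction from a finite index subgroup. There is a homomorphism $\eta\colon V\to\QQ$ which is zero on $V_1'$ and agrees with $y$ on $V_2'$. Put $y_1=\eta\circ r$ and $y_2=y|_{G'}-y_1$. Then $y_i$ vanishes on $V_i'$, which has finite index in $V_i\cap G'$.
\end{proof}

\begin{prop}\label{prop:separate}
Let $y\in H^1(G;\QQ)$ and $g\in\ker y$. Then $y$ lies in a matched subspace all of whose elements vanish on $g$.
\end{prop}

\begin{proof}
We may assume $g\neq1$. Let $\psi\colon X\to M$ be a homotopy equivalence inducing the identity of $G$. We use the same letter for its lifts. Choose $R$ such that any two points of $\widetilde X$ with the same image in $\widetilde M$ are at distance less than $R$. Let $\ell\subset\widetilde X$ be an axis of $g$. By Theorem~\ref{thm:special}(2), the $R$-neighbourhood of $\ell$ lies in a convex subcomplex $D$ on which $\langle g\rangle$ acts cocompactly.

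The hyperplanes dual to edges with exactly one endpoint in $D$ are disjoint from $D$, and they fall into finitely many $\langle g\rangle$-orbits. Let $h_1,\dots,h_m$ represent these orbits. The set of $x\in G$ such that $xh_i$ meets $D$ is a finite union of double cosets $\langle g\rangle x\Stab(h_i)$, and it does not contain $1$. By Theorem~\ref{thm:special}(3), some finite index normal subgroup $G_0$ misses all of these sets. Put $G'=\langle g\rangle G_0$. Then no hyperplane in $G'h_i$ meets $D$.

The hyperplanes in $G'h_i$ are pairwise disjoint, so they define a $G'$-map from $\widetilde X$ to their dual tree. Under this map, preimages of connected sets are convex. The subcomplex $D$ maps to a vertex. Let $D_i\subset\widetilde X$ be the preimage of that vertex and let $V_i$ be its stabiliser in $G'$. Then $V_i$ acts cocompactly on $D_i$, and so is quasiconvex. The convex subcomplex $\bigcap_iD_i$ contains $D$ but contains no edge leaving $D$, so it equals $D$. Thus $\bigcap_iV_i$ preserves $D$ and contains $\langle g\rangle$ with finite index. In particular $y$ vanishes on $\bigcap_iV_i$.

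By Lemma~\ref{lem:sum}, on some finite index subgroup $G''\leqslant G'$ we can write $y=\sum_iy_i$, with $y_i$ vanishing on $V_i\cap G''$. Let $X''=\widetilde X/G''$ and $M''=M_{G''}$. The image $X_i$ of $D_i$ in $X''$ is a subcomplex with fundamental group $V_i\cap G''$, so $y_i$ lifts to $H^1(X'',X_i;\QQ)$. By excision, the cap product of $y_i$ with the fundamental class of $G''$ comes from $H_{n-1}(X''\smallsetminus X_i;\QQ)$.

Let $O$ be a component of $X''\smallsetminus X_i$. A component of its preimage in $\widetilde X$ is the preimage of a connected subset of the tree. It is therefore convex, and its stabiliser $Z_O\leqslant G''$ acts on it coboundedly. So $Z_O$ is quasiconvex and $O$ is a classifying space for $Z_O$. Put
\[S=\sum_{i}\sum_{O}S(Z_O)\leqslant H^1(G'';\QQ).\]
Then $S$ contains $y|_{G''}$, and $S$ is matched by Proposition~\ref{prop:SZ}.

The image $\gamma$ of $\ell$ in $X''$ is a loop representing a positive power of $g$. Every point of $\widetilde X\smallsetminus G''D_i$ is at distance at least $R$ from $G''\ell$. So $\psi(O)$ and $\psi(\gamma)$ are disjoint in $M''$. Each class in $S(Z_O)$ is dual to a cycle in $\psi(O)$, and hence vanishes on $\gamma$. The preimage of $S$ in $H^1(G;\QQ)$ is the required subspace.
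\end{proof}

\subsection{Proof of Theorem~\ref{thmx:B}}

\begin{proof}
We first show that every line $\QQ y\leqslant H^1(G;\QQ)$ is matched. It is enough to do this after restricting to a finite index subgroup. So by Agol's theorem \cite{Agol} we may work in the setting of Section~\ref{sec:cycles}. Intersect the subspaces given by Proposition~\ref{prop:separate} over all $g\in\ker y$. The result is matched, contains $y$, and consists of classes vanishing on $\ker y$. So it is $\QQ y$.

It follows that $\theta$ takes each primitive element of $L$ to a $\Zh^\times$-multiple of a primitive element of $L'$. Let $e_1,\dots,e_b$ be a basis of $L$ and write $\theta(e_i)=\mu_ie_i'$ in this form. The $e'_i$ are a basis of $L'\otimes\Zh$, and hence of $L'$. We also have $\theta(\sum e_i)=\mu\sum a_ie_i'$ with $\mu\in\Zh^\times$ and $a_i\in\Z$. So $\mu_i=\mu a_i$, which forces $a_i=\pm1$. Then $\theta=\mu f$, where $f(e_i)=a_ie_i'$.
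\end{proof}

\section{Detecting topological invariants}\label{sec:detect}

\subsection{The Spivak fibration}\label{sec:spivak}
Hughes and Ng recover the Stiefel--Whitney classes from the action of the Steenrod squares. We use the stable homotopy of the Thom spectrum instead. The argument is in the spirit of Sullivan \cite{Sullivan}; see also \cite{HuZhang} for $\ell$-adic spherical fibrations over varieties.

\begin{thm}\label{thm:fibration}
Let $M$ and $N$ be closed aspherical $n$-manifolds, $n\geq1$, with good fundamental groups $G$ and $H$, and let $\Theta\colon\widehat G\to\widehat H$ be an isomorphism. Then $\theta(\nu_M)=\nu_N$. If $M$ and $N$ are oriented, then $[M]=u[N]$ in $\pi_n(MSF)$ for some $u\in\Zh^\times$.
\end{thm}

\begin{proof}
Let $d=n+2$. For a finite quotient $Q$ of $\widehat G$, let $B_Q$ be the $d$-skeleton of the bar construction of $Q$. This is a finite complex. Cellular classifying maps for $M$ and $N$ give compatible maps $M\to B_Q\leftarrow N$.

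By Theorem~\ref{thm:AM}, the map $M\to\tau_{\leq d}BF$ defined by $\nu_M$ factors through some $BQ_0$. On the $d$-skeleton the factorisation lifts to $BF$. So there is a stable spherical fibration $\xi$ over $B_{Q_0}$ which pulls back to $\nu_M$ on $M$ and to $\theta(\nu_M)$ on $N$. From now on we only consider quotients $Q$ lying above $Q_0$, and we write $\xi$ for all pullbacks.

Let $C_Q$ be the cofibre of $M^\xi\to B_Q^\xi$. For any finite $G$-module $A$, goodness and Pontryagin duality show that $H_i(M;A)\to\varprojlim H_i(B_Q;A)$ is an isomorphism for $i<d$. Inverse limits of profinite abelian groups are exact. So the Thom isomorphism gives $\varprojlim H_i(C_Q;A)=0$ for $i<d$ and every finite abelian group $A$. Taking the limit over the groups $A=\Z/r$ also gives $\varprojlim(H_i(C_Q;\Z)\otimes\Zh)=0$ for $i<d$.

Tensor the Atiyah--Hirzebruch spectral sequence $H_i(C_Q;\pi_j^s)\Rightarrow\pi_{i+j}(C_Q)$ with $\Zh$. Its terms are profinite, so we may pass to the limit over $Q$. The stable stems $\pi_j^s$ are finite for $j>0$, so we find that $\varprojlim(\pi_i(C_Q)\otimes\Zh)=0$ for $i<d$. The same argument applies to $N$. Therefore
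\begin{equation}\label{eq:thom}
\pi_n(M^\xi)\otimes\Zh\;\cong\;\varprojlim\big(\pi_n(B_Q^\xi)\otimes\Zh\big)\;\cong\;\pi_n(N^\xi)\otimes\Zh.
\end{equation}
There are analogous isomorphisms for $H_n$, and they are compatible with the Hurewicz maps.

Now $H_n(M^\xi;\Z)\cong\Z$ is generated by the image of $\rho_M$. Hence $H_n(N^\xi;\Z)\cong\Z$, and the Hurewicz map of $N^\xi$ in degree $n$ becomes surjective on tensoring with $\Zh$. So it is surjective. By Theorem~\ref{thm:Spivak}, $\theta(\nu_M)=\nu_N$.

In the oriented case, use $BSF$ in place of $BF$, so that $\xi$ is oriented. The isomorphisms \eqref{eq:thom} then commute with the maps to $\pi_n(MSF)$. This group is finite because $BSF$ has finite homotopy groups. The image $\widehat\rho$ of $\rho_M$ in $\pi_n(N^\xi)\otimes\Zh$ has Hurewicz image $u$ times the fundamental class, for some $u\in\Zh^\times$. The degree one elements of $\pi_n(N^\xi)$ are dense among the degree one elements of its completion. So some degree one element has the same image in $\pi_n(MSF)$ as $u^{-1}\widehat\rho$. By Theorem~\ref{thm:Spivak} that image is $[N]$. Hence $[M]=u[N]$.
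\end{proof}

\subsection{Nilpotent quotients of special groups}\label{sec:nilpotent}
We need a characteristic zero analogue of goodness. The proof follows the usual Mayer--Vietoris proof of goodness for groups with a hierarchy, compare \cite{GJZ}.

In this subsection a \emph{module} is a finite dimensional rational representation on which some finite index subgroup acts unipotently. Modules are closed under subquotients, duals, tensor products, extensions, and pullbacks. A \emph{pointed module} $(E,e)$ is a module with a non-zero invariant vector. It \emph{kills} a class $c\in H^i(G;V)$ if $c\otimes e=0$ in $H^i(G;V\otimes E)$. In that case its tensor product with any other pointed module also kills $c$.

\begin{lemma}\label{lem:extend}
Let $Z$ be a virtual retract of $G$. If a class in $H^i(Z;V)$ is killed by a pointed $Z$-module, then it is killed by the restriction of a pointed $G$-module.
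\end{lemma}

\begin{proof}
Pull back the pointed module $(E,e)$ along a retraction $G'\to Z$, where $G'$ has finite index. Form the tensor induced representation $\bigotimes_{x\in G/G'}xE$, with invariant vector $\bigotimes_xxe$. On the normal core of $G'$ it is a tensor product of conjugates of $E$, so it is a pointed module. Its restriction to $G'$ has $(E,e)$ as a tensor factor.
\end{proof}

\begin{prop}\label{prop:kill}
Let $G$ be the fundamental group of a compact special cube complex $X$ and let $V$ be a module. Every class $c\in H^i(G;V)$ with $i\geq1$ is killed by a pointed module.
\end{prop}

\begin{proof}
If $i=1$, take the extension $0\to\QQ e\to E\to V^*\to0$ classified by $c\in\Ext^1_G(V^*,\QQ)$. After tensoring with $V$, the connecting map takes $\mathrm{id}\in H^0(G;V\otimes V^*)$ to $\pm c$. So $(E,e)$ kills $c$.

For $i\geq2$ we use induction on the number of cubes of $X$. If $X$ is a point there is nothing to prove. Otherwise, cutting along a hyperplane splits $G$ as a graph of groups with a single edge group $C$. The vertex and edge spaces have fewer cubes than $X$ and map to $X$ by local isometries. By Theorem~\ref{thm:special}(1), they are special and their fundamental groups are virtual retracts.

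By induction and Lemma~\ref{lem:extend}, there is a pointed $G$-module $(E_1,e_1)$ such that $c\otimes e_1$ vanishes on the vertex groups. The Mayer--Vietoris sequence then gives $c\otimes e_1=\delta c'$ for some $c'\in H^{i-1}(C;V\otimes E_1)$. In the same way, some pointed $G$-module $(E_2,e_2)$ kills $c'$. Then $c\otimes e_1\otimes e_2=\delta(c'\otimes e_2)=0$.
\end{proof}

For a finitely generated group $G$, let $\Gamma_s(G)$ be its largest torsion-free nilpotent quotient of class at most $s$.

\begin{corollary}\label{cor:nilpotent}
Let $G$ be virtually compact special. There are a finite index subgroup $G'$ and an integer $s\geq1$ such that the image of $H^*(G;\QQ)$ in $H^*(G';\QQ)$ lies in the image of $H^*(\Gamma_s(G');\QQ)$.
\end{corollary}

\begin{proof}
We may assume that $G$ is compact special. We claim that for any module $V$, every class $c\in H^i(G;V)$ is inflated from a virtually nilpotent quotient of $G$. If $i=0$, take the image of $G$ in $\mathrm{GL}(V)$. If $i\geq1$, let $(E,e)$ kill $c$. Then $c$ is the image of a class in $H^{i-1}(G;V\otimes(E/\QQ e))$ under a connecting map. By induction that class is inflated from a virtually nilpotent quotient. We can enlarge this quotient so that it acts on $V$ and $E$, and the claim follows.

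Now $H^*(G;\QQ)$ is finite dimensional, so a single virtually nilpotent quotient serves for all of its classes. Let $G'$ be the preimage of a torsion-free nilpotent subgroup of finite index.
\end{proof}

\subsection{The rational cohomology ring}\label{sec:ring}
Nilpotent groups with the same profinite completion have Malcev completions which are isomorphic over every $\QQ_p$, as in the work of Pickel \cite{Pickel}. Regularity allows us to descend to $\QQ$.

\begin{thm}\label{thm:ring}
Let $G$ and $H$ be good groups with finite classifying spaces, and suppose that $G$ is virtually compact special. Let $\Theta\colon\widehat G\to\widehat H$ be an isomorphism which is $\Zh^\times$-regular on every finite index subgroup. Then $H^*(G;\QQ)\cong H^*(H;\QQ)$ as graded rings.
\end{thm}

\begin{proof}
Take $G'$ and $s$ from Corollary~\ref{cor:nilpotent}, and let $H'\leqslant H$ correspond to $G'$. Write $\theta=\mu f$ on $H^1(G';\Zh)$. Put $\Gamma=\Gamma_s(G')$ and $\Gamma'=\Gamma_s(H')$, and let $\bU$ and $\bU'$ be their Malcev completions, which are unipotent algebraic groups over $\QQ$. Let $H^*(\bU)$ be the cohomology of polynomial cochains with rational coefficients. Restriction is a ring isomorphism $H^*(\bU)\to H^*(\Gamma;\QQ)$ \cite{Nomizu,Hochschild}.

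We regard $H^*(G;\QQ)$ as a subring of $H^*(G';\QQ)$. Let $B$ be its preimage under $H^*(\bU)\to H^*(G';\QQ)$, and let $B_0$ be the kernel of this map. By our choice of $G'$ and $s$, we have $B/B_0=H^*(G;\QQ)$. Define $B_0'\leqslant B'\leqslant H^*(\bU')$ in the same way.

The group $\widehat\Gamma$ is the largest torsion-free quotient of $\widehat{G'}$ which is nilpotent of class at most $s$. So $\Theta$ induces an isomorphism $\widehat\Gamma\to\widehat{\Gamma'}$. For each prime $p$, the pro-$p$ completion of $\Gamma$ is a compact open subgroup of $\bU(\QQ_p)$. The isomorphism of pro-$p$ completions extends to an isomorphism $\Theta_p\colon\bU\to\bU'$ defined over $\QQ_p$. Polynomial cochains are continuous, so the map
\[(\Theta_p)_*\colon H^*(\bU)\otimes\QQ_p\to H^*(\bU')\otimes\QQ_p\]
is compatible with $\theta\colon H^*(G';\QQ_p)\to H^*(H';\QQ_p)$. It therefore takes $B\otimes\QQ_p$ onto $B'\otimes\QQ_p$ and $B_0\otimes\QQ_p$ onto $B_0'\otimes\QQ_p$. Counting dimensions gives $B'/B_0'=H^*(H;\QQ)$.

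Let $\mathbf I$ be the $\QQ$-variety of pairs $(\alpha,t)$, where $\alpha\colon\bU\to\bU'$ is an isomorphism, $t\in\mathbb G_m$, and
\[\alpha_*B=B',\qquad\alpha_*B_0=B_0',\qquad\alpha_*=tf\ \text{ on }H^1(\bU)=H^1(G';\QQ).\]
It suffices to find a rational point of $\mathbf I$. We know that $(\Theta_p,\mu_p)\in\mathbf I(\QQ_p)$ for all $p$. So $\mathbf I$ is non-empty, and it is a torsor under the algebraic group $\mathbf A$ of pairs $(\beta,t)$, where $\beta\in\operatorname{Aut}\bU$ preserves $B$ and $B_0$ and acts on $H^1(\bU)$ by the scalar $t$. The kernel of $t\colon\mathbf A\to\mathbb G_m$ acts trivially on the abelianisation of $\bU$, and so is unipotent.

The set $t(\mathbf I(\overline\QQ))$ is a Galois invariant coset of an algebraic subgroup of $\mathbb G_m$. So it is either all of $\overline\QQ^\times$, or the set of solutions of $t^d=a$ for some $d\geq1$ and $a\in\QQ^\times$. In the second case $a=\mu_p^d$ is a $p$-adic unit for every $p$, so $a=\pm1$. If $a=-1$, then $d$ is odd, because $-1$ is not a square in $\Z_3$. In every case, then, $t$ takes the value $1$ or $-1$ on $\mathbf I$. The corresponding fibre is a torsor under a unipotent group over $\QQ$. Such a torsor has a rational point \cite[III.2.1]{Serre}.
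\end{proof}

\subsection{Proof of Theorem~\ref{thmx:A}}

\begin{proof}
By Section~\ref{sec:good}, $\dim N=n$, and $N$ is orientable if and only if $M$ is. Parts (1) and (2) are Theorem~\ref{thm:fibration}.

If $n\leq2$, then $M$ and $N$ are diffeomorphic and (3) is clear. If $n\geq3$, then Theorem~\ref{thmx:B} applies to every finite index subgroup of $G$. So (3) follows from Theorem~\ref{thm:ring}.

For (4), let $n=4k$. The isomorphism in (3) identifies the two intersection forms up to a non-zero rational factor. Orient $N$ so that this factor is positive. Then $\sigma(M)=\sigma(N)$. If $n=4$, the signature determines the oriented cobordism class. If $4\nmid n$, then both signatures are zero and the oriented cobordism class is determined by the Stiefel--Whitney numbers \cite{Wall60}. These agree by (1), or by \cite{HN}.
\end{proof}

\section{Limiting examples}\label{sec:example}

The examples in this section combine two known ideas. One is Hempel's construction of profinitely isomorphic surface bundles from powers of a periodic monodromy \cite{Hempel}, see also \cite{Wilkes}. The other is Sullivan's observation that Galois conjugation acts on bundles by Adams operations \cite{Sullivan}. Throughout, $m$ is a power of a prime $p$.

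\subsection{Towers}
For $\phi\colon\pi_1W\to\Z/m$, let $L_\phi$ be the associated flat complex line bundle over $W$. A real vector bundle is \emph{elementary} if it underlies some $L_\phi$, or if $p=2$ and it is a real line bundle. Let $\mathcal E(W)\leqslant\KO(W)$ be the subgroup generated by the elementary bundles. For compact $W$ this group is finite, because the generators have trivial rational Pontryagin classes. So each of its elements is a sum of elementary bundles.

Let $\Sigma\subset\RR^3$ be the boundary of a spherical shell with $m$ radial holes drilled at equally spaced points of the equator. It has genus $m-1\geq1$. The group $\Z/m$ acts on it by rotation, with four fixed points. A \emph{tower} is a manifold obtained from a point by repeatedly replacing $W$ by one of the following bundles over it.
\begin{enumerate}
\item[(a)] The flat $\Sigma$-bundle $W_\phi$ with monodromy $\phi\colon\pi_1W\to\Z/m$. Its stable tangent bundle is the pullback of $TW+L_\phi$. A fixed point gives a section with normal bundle $L_\phi$.
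\item[(b)] If $p=2$, the circle bundle $S(\lambda\oplus\RR)$ of a real line bundle $\lambda$. Its stable tangent bundle is the pullback of $TW+\lambda$. It has a section with normal bundle $\lambda$.
\item[(c)] A principal circle bundle. Its stable tangent bundle is the pullback of $TW$.
\end{enumerate}
A tower $W$ is a closed aspherical manifold with $TW\in\mathcal E(W)$, and products of towers are towers. The group $\pi_1W$ is an iterated extension of surface groups and infinite cyclic groups, so it is good and residually finite \cite{GJZ,Lorensen}.

\begin{lemma}\label{lem:tangent}
Let $W$ be a tower and let $\xi\in\mathcal E(W)$. There are a tower $W'$ and a map $W'\to W$ with a section such that the stable tangent bundle of $W'$ is the pullback of $\xi$.
\end{lemma}

\begin{proof}
Write $\xi-TW$ as a sum of elementary bundles, and apply (a) or (b) to each summand.
\end{proof}

\begin{lemma}\label{lem:galois}
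If $p\nmid k$, then $\widehat{\pi_1W_\phi}\cong\widehat{\pi_1W_{k\phi}}$ by an isomorphism commuting with the projections to $\widehat{\pi_1W}$.
\end{lemma}

\begin{proof}
The orbifold $\Sigma/(\Z/m)$ has fundamental group
\[\Delta=\langle q_1,\dots,q_4\mid q_i^m,\ q_1q_2q_3q_4\rangle.\]
Let $\kappa\colon\Delta\to\Z/m$ be the map with kernel $\pi_1\Sigma$ given by the action. Then $\pi_1W_\phi$ is the fibre product of $\phi$ and $\kappa$. It has finite index in $\pi_1W\times\Delta$, so its completion is the fibre product of the completions.

Choose $\tau\in\operatorname{Gal}(\overline\QQ/\QQ)$ whose cyclotomic character $u$ is congruent to $k$ modulo $m$. It acts on the geometric \'etale fundamental group of the projective line minus four rational points, and takes each $q_i$ to a conjugate of $q_i^u$ \cite[Chapter~I, \S2]{MM}. This action descends to an automorphism $\alpha$ of $\widehat\Delta$ with $\kappa\alpha=k\kappa$. The restriction of $\mathrm{id}\times\alpha$ is the required isomorphism.
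\end{proof}

The next lemma is an aspherical version of the construction of Bott towers.

\begin{lemma}\label{lem:bott}
For every $d\geq0$ there is a tower $W$ with a bundle $L_\phi$ such that $c_1(L_\phi)^d$ has order $m$ in $H^{2d}(W;\Z/m)$. If $p=2$, there is also a tower with a real line bundle $\lambda$ such that $w_1(\lambda)^d\neq0$.
\end{lemma}

\begin{proof}
For $d=0$ take a point. Suppose that $W$ and $x=c_1(L_\phi)$ work for $d$. Let $s\colon W\to W_\phi$ be the section in (a), and let $v=s_!(1)\in H^2(W_\phi;\Z)$. Then $v^{d+1}=s_!(x^d)$. Integration over the fibre is a left inverse to $s_!$ up to sign, so $v^{d+1}$ has order $m$ in cohomology modulo $m$.

Let $W'\to W_\phi$ be the principal circle bundle with Euler class $mv$. By the Gysin sequence, the projection is injective on cohomology modulo $m$. On $W'$ we have $mv=0$, so $v=c_1(L_{\phi'})$ for some $\phi'$. Thus $W'$ works for $d+1$. The second statement is proved in the same way, using the section in (b) and no further circle bundle.
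\end{proof}

\begin{example}\label{ex:string}
Take $m=5$. By Lemmas~\ref{lem:bott} and~\ref{lem:tangent}, there is a tower $W$ with a bundle $L_\phi$ such that $TW+L_\phi$ is stably trivial and $x=c_1(L_\phi)$ has non-zero square modulo $5$. Let $M=W_\phi$ and $N=W_{2\phi}$. Their fundamental groups are good and residually finite, and they have isomorphic profinite completions by Lemma~\ref{lem:galois}. The manifold $M$ is stably parallelisable. But $p_1(N)=4x^2-x^2\neq0$, so $N$ has no string structure.
\end{example}

\subsection{Characteristic classes}

\begin{lemma}\label{lem:detect}
Every non-zero class in $H^j(BO\times BO;\Z/m)$ is non-zero on some pair $\xi,\zeta\in\mathcal E(W)$ over some tower $W$.
\end{lemma}

\begin{proof}
Put $Y=BO\times BO$. As $\Z/m$ is self-injective, $H^j(Y;\Z/m)$ is dual to $H_j(Y;\Z/m)$. So we must show that the maps $(\xi,\zeta)\colon W\to Y$ are jointly surjective on $H_j(-;\Z/m)$.

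We use three standard facts. All torsion in $H_*(Y;\Z)$ has order $2$. Modulo torsion, $H_*(Y;\Z)$ is generated by the images of the maps $(\CC\mathbf P^\infty)^s\to Y$ classifying pairs of sums of line bundles. The group $H_*(Y;\FF_2)$ is generated by the images of the analogous maps $(\RR\mathbf P^\infty)^s\to Y$.

By the universal coefficient theorem, $H_j(Y;\Z/m)$ is therefore generated by the images of the groups $H_j((\CC\mathbf P^\infty)^s;\Z/m)$ together with, if $p=2$, the images of the two natural maps
\[H_j(Y;\FF_2)\to H_j(Y;\Z/m)\quad\text{and}\quad H_{j+1}(Y;\FF_2)\to H_j(Y;\Z)\to H_j(Y;\Z/m).\]
By Lemma~\ref{lem:bott}, products of towers map onto $H_*((\CC\mathbf P^\infty)^s;\Z/m)$ in any given range of degrees. If $p=2$, the same holds for $H_*((\RR\mathbf P^\infty)^s;\FF_2)$. In both cases the line bundles involved are elementary. The lemma follows by naturality.
\end{proof}

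\begin{proof}[Proof of Theorem~\ref{thmx:C}]
Both conditions can be checked one prime at a time, so we may assume that $m$ is a power of $p$. Let $c\in H^j(BO;\Z/m)$.

Suppose that $c$ is a fibre homotopy invariant, and let $M$, $N$, and $\Theta$ be as in Theorem~\ref{thmx:A}(1). For each map from $BO$ to a $\pi$-finite space $P$, apply $\theta$ to the image of $TM$ in $[M,P]$. This gives a compatible family of elements of the sets $[N,P]$. By Theorem~\ref{thm:KO}(2), some $\eta\in\KO(N)$ agrees with this family on $P=\tau_{\leq n+1}BF\times K(\Z/m,j)$. That is, $J(\eta)=\theta(J(TM))$ and $c(\eta)=\theta(c(TM))$. By Theorem~\ref{thmx:A}(1) we have $J(\eta)=J(TN)$. Hence $\theta(c(TM))=c(\eta)=c(TN)$.

Conversely, suppose that $c$ is a profinite invariant, and let $k\geq1$ be prime to $p$. Let $W$ be a tower. Applying Lemma~\ref{lem:galois} and restricting to a section gives $c(TW+L_\phi)=c(TW+L_{k\phi})$. By Lemma~\ref{lem:tangent} we may replace $TW$ by any element of $\mathcal E(W)$. So
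\[c(\xi+L_{k\phi}-L_\phi)=c(\xi)\quad\text{for all }\xi\in\mathcal E(W).\]
Now $\psi^kL_\phi=L_{k\phi}$. If $p=2$, then $k$ is odd and $\psi^k$ fixes real line bundles. Therefore
\begin{equation}\label{eq:adams}
c(\xi+\psi^k\zeta-\zeta)=c(\xi)
\end{equation}
for all $\xi,\zeta\in\mathcal E(W)$. By Lemma~\ref{lem:detect}, \eqref{eq:adams} holds for all $\xi,\zeta\in\KO(X)$ and every finite connected complex $X$.

It remains to deal with multiples of $p$. Put $\partial_\zeta c(\xi)=c(\xi+\zeta)-c(\xi)$. The class $\partial_{\zeta_0}\cdots\partial_{\zeta_j}c(\xi)$ is pulled back from the $j$-connected space $BO_+\wedge BO^{\wedge(j+1)}$, so it is zero. Hence, for $r\geq0$,
\[c(\xi+r\zeta)=\sum_{i=0}^j\binom ri\,\partial_\zeta^i\,c(\xi).\]
Choose $e$ so large that $m$ divides $\binom ri$ whenever $p^e\mid r$ and $1\leq i\leq j$. Then adding a multiple of $p^e\zeta$ to $\xi$ does not change $c(\xi)$. Together with \eqref{eq:adams}, this shows that $c$ is unchanged by adding $k^e(\psi^k\zeta-\zeta)$, for every $k\geq1$ and every $\zeta$. By Theorem~\ref{thm:KO}(1), $c$ is constant on cosets of $\ker J$. So it is a fibre homotopy invariant.
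\end{proof}

\end{document}
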